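\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Splitting the bulk symplectic form at the extremal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the equality of boundary Berry curvature and bulk symplectic form to subregions. To the reduced state of a region we attach a bilinear form $Q_\theta$ on variations of the Euclidean sources. At large $N$ it is computed by bulk fields with monodromy $e^{2i\theta}$ around the extremal surface. As $\theta\to0$, its antisymmetric part becomes the symplectic form of the entanglement wedge and its symmetric part becomes a local integral over the surface. We derive this limit for probe scalars and general regions, and for metric perturbations of fixed corner charges when the surface is compact. In the second case the boundary state fixes the corner gauge ambiguity. The Uhlmann curvature is the flux of antiperiodic bulk fields, and an exact example shows that it differs from the symplectic form of the wedge, contrary to an earlier proposal.
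\end{abstract}

\section{Introduction}

The state of a boundary region $A$ encodes the bulk between $A$ and its extremal surface $\gamma$ \cite{RT,JLMS,Harlow}, so it should also encode the symplectic form of that part of the bulk. When $A$ is the whole boundary, Belin, Lewkowycz and S\'arosi showed that this form is the Berry curvature of Euclidean path integral states \cite{BLS}. There are three proposals for subregions. Kirklin argued that the dual is the curvature of the Uhlmann phase \cite{Kirklin}. Czech et al.\ matched the modular Berry curvature with a wedge symplectic form, using a modular extrapolate dictionary with the modular zero modes projected out \cite{Czech} (see also \cite{deBoer}). Bhattacharya and Parrikar defined a subregion form in semiclassical perturbation theory using purifications built from the Connes cocycle \cite{BP}. The difficulty sits at $\gamma$. Perturbations made by Euclidean sources do not vanish there, which makes the modular Berry connection singular at zero frequency. In gravity, moreover, the flux through the wedge changes under diffeomorphisms that act on $\gamma$ \cite{DF}.

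In this paper we resolve both problems with one boundary quantity, defined at finite $N$ for any operator algebra. Our main result is \eqref{main}. It requires no Killing vector and no knowledge of the modular flow, it determines the gauge \eqref{gauge} in which the gravitational flux must be evaluated, and it reduces to the result of \cite{BLS} when $\gamma$ is empty. The same construction gives the dual of the Uhlmann curvature, and shows that the proposal of \cite{Kirklin} fails already in the vacuum.

\section{Symplectic form from a density matrix}

Let $\Psi$ be a normalized state depending on some parameters, and let $\xi$ be a variation $\delta\Psi$ with its component along $\Psi$ removed. The Fubini-Study metric and the Berry curvature are
\be
g=\re\langle\xi_1|\xi_2\rangle,\qquad \Omega=2\im\langle\xi_1|\xi_2\rangle ,
\ee
where the sign is chosen so that $\Omega=\delta q\wedge\delta p$ on coherent states.

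Suppose that we only have access to a reduced density matrix $\rho$, with eigenvalues $p_i>0$. Fix an angle $0<\theta<\pi$, and look for a Hermitian operator $L$ on the subsystem such that $ie^{-i\theta}L\Psi$ changes $\rho$ in the same way as $\xi$ does:
\be\label{L}
\delta\rho=i\left(e^{-i\theta}L\rho-e^{i\theta}\rho L\right).
\ee
There is exactly one solution, and it defines a real bilinear form
\be\label{Qmatrix}
Q_\theta(\delta_1,\delta_2)=\tr(\delta_1\rho\,L_2)=\sum_{i,j}\frac{(\delta_1\rho)_{ji}(\delta_2\rho)_{ij}}{i\,(e^{-i\theta}p_j-e^{i\theta}p_i)} .
\ee
At $\theta=\pi/2$ this is twice the Bures metric, and $L\Psi$ is Uhlmann's parallel transport of the purification \cite{Uhlmann}. The Uhlmann phase of a small loop is then its coordinate area times the mean Uhlmann curvature \cite{Carollo},
\be\label{U}
\mathcal U=2\im\langle L_1\Psi|L_2\Psi\rangle\big|_{\theta=\pi/2}.
\ee
At $\theta=0$, equation \eqref{L} becomes $\delta\rho=i[L,\rho]$, which is the transport problem of \cite{Czech}. A nonzero $\theta$ regulates its small denominators.

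As an example, take an oscillator in the state $\rho\propto e^{-\beta a^\dagger a}$ and displace it by $(\delta q,\delta p)$. Then $L$ is linear in position and momentum. With $T=\tanh(\beta/2)$ one finds
\be
Q_\theta=\frac{T\sin\theta\,(\delta_1q\,\delta_2q+\delta_1p\,\delta_2p)+T^2\cos\theta\,(\delta_1q\,\delta_2p-\delta_1p\,\delta_2q)}{\sin^2\theta+T^2\cos^2\theta}.
\ee
The limit $\theta\to0$ is the classical symplectic form at every temperature. The Uhlmann curvature is $T^2$ times this form, in agreement with \cite{Wang}.

\section{Quantum field theory}

A region in field theory has an algebra but no density matrix, so we restate \eqref{L} using the real subspaces of modular theory \cite{RvD,CLR}. Let $H$ be a closed real subspace of a Hilbert space, and let
\be
H'=\{\eta':\ \im\langle\eta|\eta'\rangle=0\ \text{ for all }\eta\in H\}.
\ee
The orthogonal complement of $H$ for the real inner product $\re\langle\cdot|\cdot\rangle$ is $iH'$. We decompose a vector as
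\be\label{dec}
\xi=i\left(e^{-i\theta}\eta+\eta'\right),\qquad \eta\in H,\quad\eta'\in H',
\ee
and define $Q_\theta(\xi_1,\xi_2)=2\re\langle\xi_1|\eta_2\rangle$.

To see that \eqref{dec} has a unique solution, let $E$ be the real orthogonal projection onto $H$. Define the antisymmetric operator $\Gamma$ on $H$ by $\im\langle\eta_1|\eta_2\rangle=\re\langle\eta_1|\Gamma\eta_2\rangle$. Then \eqref{dec} is equivalent to $E\xi=(\sin\theta-\cos\theta\,\Gamma)\eta$. The operator in brackets has symmetric part $\sin\theta>0$, so it is invertible and
\be\label{Qop}
Q_\theta(\xi_1,\xi_2)=2\re\langle E\xi_1|(\sin\theta-\cos\theta\,\Gamma)^{-1}E\xi_2\rangle .
\ee
It follows that
\be\label{props}
\|\eta\|\le\frac{\|\xi\|}{\sin\theta},\qquad Q_\theta(\xi,\xi)=2\sin\theta\,\|\eta\|^2,\qquad Q_\theta(\xi_1,\xi_2)=Q_{\pi-\theta}(\xi_2,\xi_1),
\ee
and that $\mathcal U=-\partial_\theta Q_\theta|_{\pi/2}$.

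We will need one more estimate. For any vector $\varepsilon$, the last relation in \eqref{props} gives $Q_\theta(\xi,\varepsilon)=2\re\langle\varepsilon|\tilde\eta\rangle$, where $\tilde\eta$ solves \eqref{dec} at angle $\pi-\theta$. Since $2\sin\theta\|\tilde\eta\|^2=Q_\theta(\xi,\xi)$,
\be\label{CS}
|Q_\theta(\xi,\varepsilon)|\le\|\varepsilon\|\left(\frac{2Q_\theta(\xi,\xi)}{\sin\theta}\right)^{1/2}.
\ee

Now let $\Psi$ be prepared by a path integral over Euclidean times $\tau<0$, with possibly complex sources $\lambda$. We take variations $\delta\lambda$ supported away from $\tau=0$, so that
\be
\xi=-\int_{\tau<0}\delta\lambda\,(O-\langle O\rangle)\,\Psi .
\ee
For a region $A$ we choose $H=H_A$, the closure of the vectors $L\Psi$ with $L$ Hermitian and localized in $A$. Locality gives $H_{\bar A}\subset H_A'$. Because $\delta\langle L\rangle=2\re\langle\xi|L\Psi\rangle$, the form \eqref{Qop} depends only on the state of $A$ and its variations, and it agrees with \eqref{Qmatrix} when $\rho$ exists. If $A$ is the whole boundary, then
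\be
Q_\theta=2g\sin\theta+\Omega\cos\theta ,
\ee
which is the K\"ahler structure of \cite{BLS}.

\section{Holographic theories}

We consider Einstein gravity in $d+1\ge3$ dimensions with minimally coupled scalars $\phi$. A scalar is called a probe if its fluctuations do not mix with the metric. Variations are scaled so that $\|\xi\|$ stays finite as $N\to\infty$.

As in \cite{BLS}, we assume that the saddle $X$ is invariant under $R$, reflection combined with complex conjugation, and that the fixed slice $\Sigma$ carries real Lorentzian data. We take the metric near $\Sigma$ to be $d\tau^2+h_{ij}(\tau)dy^idy^j$, and $\Sigma$ to contain $\gamma$. For real sources this is the usual time symmetric situation. The surface $\gamma$ divides $\Sigma$ into parts $a$ and $\bar a$. If $\gamma$ is noncompact, we require it to have a tubular neighbourhood of fixed radius with uniformly bounded geometry.

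Let $X^-$ be the lower half of $X$. A perturbation $u=(\delta g,\delta\phi)$ has Cauchy data $\sigma=\mathcal Du$ on $\Sigma$, computed with $\partial_t=i\partial_\tau$. The symplectic flux through a subset $U\subset\Sigma$ is
\be
\Omega_U(\sigma_1,\sigma_2)=\int_U\left(\delta_1h_{ij}\,\delta_2p^{ij}+\delta_1\phi\,\delta_2\pi-(1\leftrightarrow2)\right),
\ee
with $p^{ij}=\sqrt h(K^{ij}-Kh^{ij})/16\pi G_N$, $K_{ij}=\frac12\partial_th_{ij}$ and $\pi=\sqrt h\,\partial_t\phi$. We write $P$ for the linearized field operator. We write $S_2$ for the second variation of the action of $X^-$, including the Gibbons-Hawking term, so that it contains only first derivatives. Below, $H^s$ denotes a Sobolev space. A \emph{bulk source} is a bounded functional on $H^1(X^-)$ which vanishes on pure gauge fields, and its norm is $\|\cdot\|_*$.

We use two standard physical inputs.

\emph{(i) Perturbation theory around $X$ exists and is unitary.} The propagator $\mathcal G$ is bounded from conserved sources in $H^{-1}(X)$ to $H^1(X)$, and $\langle e_1|e_2\rangle=(Re_1)(\mathcal Ge_2)$ is nonnegative on bulk sources. Dividing by null vectors and completing gives the one-particle Hilbert space $\mathcal K$, with
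\be\label{bound}
\|e\|_{\mathcal K}\le c\,\|e\|_* .
\ee
For probes we assume the stability condition $\re S_2(\bar w,w)\ge c\|w\|^2_{H^1}$.

A bulk source that annihilates all source-free solutions on $X^-$ is null, because $\mathcal GRe$ is such a solution. A boundary source can always be traded for a bulk one. Indeed, if $u^-$ is the solution sourced by $\delta\lambda$, and $\chi$ is a cutoff equal to one near the support of $\delta\lambda$ and zero near $\Sigma$, then $j=P((1-\chi)u^-)$ produces the same field near and above $\Sigma$. We identify the bulk tangent vector $\xi$ with $j\in\mathcal K$.

Cauchy data $\sigma\in H^{1/2}\times H^{-1/2}$ that obey the linearized constraints also define a bulk source,
\be\label{esigma}
e_\sigma(v)=S_2(w,v)+i\int_\Sigma\left(\delta p^{ij}v_{ij}+\delta\pi\,v_\phi\right),
\ee
where $w\in H^1(X^-)$ is any extension of $(\delta h,\delta\phi)$. Changing $w$ adds a null source. We set $[\sigma]=-ie_\sigma\in\mathcal K$. Green's identity says that
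\be\label{green}
Pw=i[\mathcal Dw].
\ee
For real $\sigma$, the vector $[\sigma]$ is the state created by the operator $\Omega_\Sigma(\hat u,\sigma)$, and the canonical commutators give $2\im\langle[\sigma_1]|[\sigma_2]\rangle=\Omega_\Sigma(\sigma_1,\sigma_2)$. The physical perturbation $u=\mathcal G(j+Rj)$ has real data $\sigma$, and \eqref{green} gives $\xi=i[\sigma]$. These two facts are the result of \cite{BLS}. They also imply that for any real $\sigma'$
\be\label{pair}
2\re\langle\xi_1|[\sigma']\rangle=\Omega_\Sigma(\sigma_1,\sigma').
\ee

\emph{(ii) Linear bulk fields obey complementary recovery} \cite{JLMS,Harlow,FL}. The wedge observables form a closed real subspace $H\subset\mathcal K$. Real data supported in the closure of $a$ lie in $H$, and real data supported in the closure of $\bar a$ lie in $H'$. There are linear maps $W_N$ from $\mathcal K$ to the boundary Hilbert space which preserve inner products as $N\to\infty$. The boundary tangent vectors $\xi_N$ obey $\xi_N-W_N\xi\to0$, and
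\be
\operatorname{dist}(W_N\eta,H_A)\to0,\qquad \operatorname{dist}(W_N\eta',H_{\bar A})\to0
\ee
for each $\eta\in H$ and $\eta'\in H'$. Only the action of single fields on the one state $\Psi$ enters this assumption.

\subsection{Twisting around the extremal surface}

Solve \eqref{dec} in $\mathcal K$ and apply $W_N$. By (ii) there are $y_N\in H_A$ and $y'_N\in H_{\bar A}\subset H_A'$ such that
\be
\xi_N=i\left(e^{-i\theta}y_N+y'_N\right)+o(1),\qquad y_N=W_N\eta+o(1).
\ee
By the first bound in \eqref{props}, the exact boundary solution $\eta_N$ differs from $y_N$ by $o(1)/\sin\theta$. So at fixed $\theta$, the boundary $Q_\theta$ and $\mathcal U$ converge to the same quantities computed from $H\subset\mathcal K$. From now on $Q_\theta$ denotes this limit.

The bulk decomposition is a local boundary value problem. Suppose that $u^\theta$ obeys
\be\label{twist}
Pu^\theta=j\ \text{ on }X^-,\qquad \mathcal Du^\theta=e^{-i\theta}\sigma^a+\sigma^{\bar a},
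\ee
where $\sigma^a$ and $\sigma^{\bar a}$ are real solutions of the constraints supported on the two sides of $\gamma$. Gluing $u^\theta$ to its image under $R$ gives a solution on $X$ which is smooth across $\bar a$ and jumps by $e^{2i\theta}$ across $a$. Such multivalued fields are familiar from free field R\'enyi entropies \cite{CH}. Comparing \eqref{green} with \eqref{dec} gives $\eta=[\sigma^a]$, and so
\be\label{dual}
Q_\theta(\delta_1,\delta_2)=\Omega_\Sigma(\sigma_1,\sigma_2^a),\qquad \mathcal U(\delta_1,\delta_2)=\Omega_\Sigma(\sigma_1^a,\sigma_2^a)\big|_{\theta=\pi/2}.
\ee
Thus the Uhlmann curvature is the flux through $a$ of the \emph{antiperiodic} solutions. These solutions already appear in the replica calculation of the fidelity in \cite{Kirklin}, but they are not the physical perturbations $u$.

For a probe, \eqref{twist} always has a unique solution. Let $\Lambda$ be the Dirichlet-to-Neumann map of $X^-$. By \eqref{esigma}, $[\sigma]$ is the source $s=\delta\pi-i\Lambda\delta\phi$ on $\Sigma$, with squared norm $\bar s\,(\Lambda+\bar\Lambda)^{-1}s$. Stability makes $\Lambda+\bar\Lambda$ coercive on $H^{1/2}$. Hence $\mathcal K=H^{-1/2}(\Sigma,\mathbb C)$, and $\sigma\mapsto[\sigma]$ is an isomorphism on real data. Data orthogonal to everything supported in $\bar a$ vanish there, and likewise for $a$. So the vectors $\eta,\eta'$ in \eqref{dec} are data $\sigma^a,\sigma^{\bar a}$ with the required supports. Now solve $Pu^\theta=j$ with the Dirichlet data prescribed in \eqref{twist}. By \eqref{green}, any mismatch in $\delta\pi$ is a null vector, so it vanishes. For gravitons, \eqref{dec} solves \eqref{twist} in the completion $\mathcal K$, which is all we will use.

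\subsection{Cutting a perturbation in two}

At $\theta=0$, equation \eqref{twist} asks us to split $\sigma$ into two solutions of the constraints, one on each side of $\gamma$. Write the metric of $\Sigma$ near $\gamma$ as $dx^2+q_{IJ}dy^Idy^J$, with $x>0$ in $a$. Choose a gauge with $\delta g_{t\mu}=\delta g_{x\mu}=0$ on $\Sigma$ near $\gamma$.

The twist will select a cut along the null surface $x+t=0$. Let $\sigma^>$ be the data of $\Theta(x+t)u$, where $\Theta$ is the step function. These are the data $\sigma$ restricted to $a$, together with the shock
\be\label{shock}
\delta K_{IJ}\supset\tfrac12\delta(x)\,\delta q_{IJ},\qquad\delta(\partial_t\phi)\supset\delta(x)\,\delta\phi .
\ee
Therefore
\begin{align}
\Omega_\Sigma(\sigma_1,\sigma_2^>)&=\Omega_a(\sigma_1,\sigma_2)+C(\sigma_1,\sigma_2),\label{cutpair}\\
C(\sigma_1,\sigma_2)&=\int_\gamma\sqrt q\left(\delta_1\phi\,\delta_2\phi+\frac{q^{IK}q^{JL}\delta_1q_{IJ}\,\delta_2q_{KL}-\tr\delta_1q\,\tr\delta_2q}{32\pi G_N}\right).\label{C}
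\end{align}
The mirror cut $\Theta(x-t)u$ gives $\Omega_a-C$.

In gravity, $\sigma^>$ must obey the constraints. Put $k_{IJ}=\frac12\partial_xq_{IJ}$, $k=q^{IJ}k_{IJ}$, $\kappa=q^{IJ}K_{IJ}$ and $\varpi_I=K_{xI}$, and let $D_I$ be the covariant derivative of $q$. The constraints read
\begin{align}
&\mathcal R(q)-2\partial_xk-k^2-k_{IJ}k^{IJ}+K^2-K_{ij}K^{ij}=8\pi G_N\left((\partial_t\phi)^2+(\partial_x\phi)^2\right)+\dots,\nonumber\\
&-\partial_x\kappa+kK_{xx}-k^{IJ}K_{IJ}+D^I\varpi_I=8\pi G_N\,\partial_t\phi\,\partial_x\phi,\label{constraints}\\
&\partial_x\varpi_I+k\varpi_I+D^JK_{IJ}-D_IK=8\pi G_N\,\partial_t\phi\,D_I\phi,\nonumber
\end{align}
where the omitted terms have no $t$ or $x$ derivatives. Define $\partial_\pm=\partial_t\pm\partial_x$ and $K^\pm_{IJ}=K_{IJ}\pm k_{IJ}$. The traces $K^\pm$ vanish on $\gamma$ because it is extremal.

Now linearize \eqref{constraints} on $\sigma^>$. The $\delta'(x)$ terms vanish exactly when $\tr\delta q=0$ on $\gamma$. Given this, the $\delta(x)$ terms in the first two lines are proportional to $2\delta k+Z$ and $2\delta\kappa+Z$, where $Z=K^{+IJ}\delta q_{IJ}+16\pi G_N\delta\phi\,\partial_+\phi$. Including the third line, we find that $\sigma^>$ obeys the constraints exactly when, on $\gamma$,
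\be\label{gauge}
\begin{gathered}
\tr\delta q=0,\qquad\delta K^-=0,\qquad\delta K^++K^{+IJ}\delta q_{IJ}+16\pi G_N\,\delta\phi\,\partial_+\phi=0,\\
\delta\varpi_I+\tfrac12D^J\delta q_{IJ}=8\pi G_N\,\delta\phi\,D_I\phi .
\end{gathered}
\ee
We call this the corner gauge. These are junction conditions of the kind used in \cite{EW}, with an impulsive wave allowed. On a bifurcation surface they contain the extremality conditions of Hollands and Wald \cite{HW}.

We next show when this gauge can be reached. Let $\gamma$ be compact and nondegenerate, meaning that its Jacobi operator is invertible. The remaining diffeomorphisms $\zeta$ act on \eqref{gauge} through four parameters on $\gamma$: the displacements $\zeta^t,\zeta^x,\zeta^I$ and the local boost $b=\partial_x\zeta^t$. The principal parts of the four conditions are
\be
2D_I\zeta^I,\qquad D^2(\zeta^t+\zeta^x),\qquad D^2(\zeta^t-\zeta^x),\qquad D_Ib+\tfrac12D^J(D_I\zeta_J+D_J\zeta_I).
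\ee
These are two Laplacians and a Stokes system with pressure $b$. (A similar Stokes system on black hole horizons determines DC conductivities \cite{DG}.) The system is elliptic in the sense of Douglis and Nirenberg, so the Fredholm alternative applies.

Data obey the constraints exactly when they are symplectically orthogonal to all pure gauge data $\sigma_\zeta$. So \eqref{gauge} is equivalent to $(\Omega_a+C)(\sigma_\zeta,\sigma)=0$ for all $\zeta$. A zero mode $\zeta$ of the transposed system then obeys $(\Omega_a-C)(\sigma_{\zeta'},\sigma_\zeta)=0$ for all $\zeta'$. This says that $\sigma_\zeta$ obeys the mirror image of \eqref{gauge} under $t\to-t$, and in particular that it has $\tr\delta q=0$.

Setting $\zeta'=\zeta$ gives $C(\sigma_\zeta,\sigma_\zeta)=0$, so $\delta q_{IJ}=\delta\phi=0$ on $\gamma$. The mirror conditions now give $\delta K^\pm=\delta\varpi_I=0$, and nondegeneracy forces $\zeta^t=\zeta^x=0$. The zero modes are therefore the symmetries of the data $(q,\varpi,\phi)$ on $\gamma$. For such $\zeta$, the obstruction $\Omega_a(\sigma_\zeta,\sigma)$ is the variation of the Noether charge on $\gamma$ \cite{IW}.

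We conclude that the corner gauge exists if and only if the perturbation preserves these \emph{corner charges}. They are the area of each component of $\gamma$, which is the charge of a constant boost, and one angular momentum for each rotational symmetry of $(q,\varpi,\phi)$, if there are any.

\subsection{Removing the twist}

We now take $\theta\to0$ in two cases: probes with general $\gamma$, and the full theory with $\gamma$ compact and nondegenerate and $u$ in the corner gauge. The idea is to solve \eqref{twist} up to an error $O(\theta)$ and then use \eqref{CS}.

\paragraph{The approximate solution.} Let $\nu=\theta/\pi$, $z=-x+i\tau$ and $r=|z|$, with $-\pi\le\arg z\le0$ on $X^-$. Take a cutoff $\chi(r)$ equal to one near $\gamma$. Take also a smooth function $\psi$ on $X^-\setminus\gamma$ which equals one near $a$ and zero near $\bar a$, with $\psi$ and its derivatives bounded wherever $\chi\neq1$. Define
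\be
f=\exp\left[\nu\left(\chi\log z-i\pi(1-\chi)\psi\right)\right].
\ee
Near $\gamma$ we have $f=e^{-i\theta}(x+t)^\nu$ on $a$ and $f=(-x-t)^\nu$ on $\bar a$. Hence
\be
\mathcal D(fu)=e^{-i\theta}\sigma^a+\sigma^{\bar a}
\ee
with $\sigma^a,\sigma^{\bar a}$ real and supported on the correct sides. For $\nu>0$ we have $fu\in H^1$, and both sets of data lie in $H^{1/2}\times H^{-1/2}$. Green's identity receives no contribution from $\gamma$, since the flux through a half circle of radius $r$ is $O(r^\nu)$.

\paragraph{The field equation.} The error is $P(fu)-j=(f-1)j+[P,f]u$. Away from $\gamma$ this is $O(\nu)$ in norm. Near $\gamma$,
\be
\nabla f=O(\nu/r),\qquad\nabla\nabla f=\nu(\nu-1)z^{\nu-2}\,dz\otimes dz+O(\nu/r).
\ee
The $z^{\nu-2}$ term multiplies the principal symbol of $P$ at the covector $n=dz$, which is null on $\gamma$. For a scalar the symbol is $n^2\delta\phi$. For the metric it is built from $n^2\delta g_{\mu\nu}$, $n^\mu\delta g_{\mu\nu}$ and $\tr\delta g$. All of these vanish on $\gamma$ in our gauge, so the symbol is $O(r)$.

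The error is therefore bounded by $c\nu M(y)/r$, where $M(y)$ is the supremum of $|u|+|\nabla u|$ on the normal half disc at $y\in\gamma$. Interior elliptic estimates give $M\in L^2(\gamma)$, even when $\gamma$ is noncompact. On a half disc, $1/r\in L^{3/2}$ and $H^1\subset L^3$. Hence $\int|v|M/r\le c\|v\|_{H^1}$ for every $v$, and
\be\label{res}
\|P(fu)-j\|_*=O(\nu).
\ee

\paragraph{The constraints.} This step is needed only in gravity. Let $\Phi$ be the linearized constraint operator and $F=x^\nu\Theta(x)$. Since $\Phi\sigma=0$, near $\gamma$ we have
\be
\Phi\sigma^a=F'B_1+xF''B_2
\ee
with $B_1,B_2$ smooth and independent of $\nu$. The factor $x$ is present because $F''$ multiplies only $\tr\delta q$. As distributions $xF''=(\nu-1)F'$, so $\Phi\sigma^a=F'(B_1-B_2)+\nu F'B_2$.

At $\nu=0$ this expression is $\Phi\sigma^>$, which vanishes by \eqref{gauge}. So $B_1-B_2=O(x)$, and the first term is $O(\nu)$ pointwise. The second term is $\nu$ times a measure in $x$ of bounded mass. Where $\chi$ varies, the violation is smooth and $O(\nu)$. Thus $\Phi\sigma^a=O(\nu)$ in the dual of $H^1(U)$, where $U$ is a compact collar of $\gamma$ in $a$, chosen twice as wide as the support of $\chi$.

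We remove this violation without leaving $U$, by a linear version of the argument of \cite{CS}. The adjoint of $\Phi$ sends a lapse and shift $\zeta=(\zeta^t,\zeta^i)$ to the pure gauge data $\sigma_\zeta$. Here $\delta_\zeta h_{ij}=2\nabla_{(i}\zeta_{j)}+2\zeta^tK_{ij}$. Also $\delta_\zeta p^{ij}$ is proportional to $\nabla^i\nabla^j\zeta^t-h^{ij}\nabla^2\zeta^t$, up to terms with at most one derivative of $\zeta$, and for $d\ge2$ this combination determines the Hessian of $\zeta^t$. On a compact smooth domain the inequalities of Korn and Ne\v{c}as \cite{Ciarlet} state that
\be
\|Y\|_{H^1}\le c\left(\|\nabla_{(i}Y_{j)}\|_{L^2}+\|Y\|_{L^2}\right),\qquad\|V\|_{L^2}\le c\left(\|\nabla V\|_{H^{-1}}+\|V\|_{H^{-1}}\right).
\ee
Applying them to $Y=\zeta^i$ and $V=\nabla\zeta^t$ gives
\be
\|\zeta\|_{H^1(U)}\le c\left(\|\sigma_\zeta\|_{L^2\times H^{-1}}+\|\zeta\|_{L^2(U)}\right).
\ee
The last term is compact, so $\zeta\mapsto\sigma_\zeta$ has closed range. By the closed range theorem, any violation that annihilates the kernel of this map can be cancelled by data in $H^1_0(U)\times L^2(U)$ of comparable norm.

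Our violation has this property. An element $\zeta$ of the kernel is a Killing initial datum on $U$, and is smooth. Cut it off in the outer half of $U$. Its pairing with $\Phi\sigma^a$ then becomes the symplectic product of $\sigma^a$ with pure gauge data supported in that outer half, where $\sigma^a=\sigma$. The pairing is thus independent of $\nu$. It is also $O(\nu)$, so it is zero.

The same argument applies to $\sigma^{\bar a}$, whose limit $\sigma-\sigma^>$ also obeys the constraints. From now on $\sigma^a$ and $\sigma^{\bar a}$ include these $O(\nu)$ corrections. By \eqref{esigma}, the corrections change the bulk source by $O(\nu)$ in $\|\cdot\|_*$.

\paragraph{The limit.} Combining \eqref{bound}, \eqref{green} and \eqref{res}, we have shown that
\be
\xi=i\left(e^{-i\theta}[\sigma^a]+[\sigma^{\bar a}]\right)+\varepsilon,\qquad\|\varepsilon\|_{\mathcal K}=O(\theta),
\ee
with $[\sigma^a]\in H$ and $[\sigma^{\bar a}]\in H'$. Linearity and \eqref{pair} give
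\be\label{last}
Q_\theta(\xi_1,\xi_2)=\Omega_\Sigma(\sigma_1,\sigma_2^a)+Q_\theta(\xi_1,\varepsilon_2).
\ee
Against smooth functions, $F$ and $F'$ equal $\Theta(x)$ and $\delta(x)$ up to $O(\nu)$. So the first term is \eqref{cutpair} up to $O(\theta)$. By \eqref{CS}, the second term is at most $c\,\theta^{1/2}Q_\theta(\xi_1,\xi_1)^{1/2}$. Taking $\xi_2=\xi_1$ in \eqref{last} shows that $Q_\theta(\xi_1,\xi_1)$ stays bounded as $\theta\to0$. The second term is therefore $O(\theta^{1/2})$ in general.

This proves our main result. Under (i) and (ii), the boundary form of the region $A$ obeys
\be\label{main}
\boxed{\ \lim_{N\to\infty}Q_\theta(\delta_1,\delta_2)=\Omega_a(\sigma_1,\sigma_2)+C(\sigma_1,\sigma_2)+O(\theta^{1/2}).\ }
\ee
It holds for all probe perturbations, whether or not $\gamma$ is compact. For compact nondegenerate $\gamma$, it holds for all perturbations of the metric and scalars that preserve the corner charges, with the right side evaluated in the gauge \eqref{gauge}. The antisymmetric part is the symplectic form of the entanglement wedge. The symmetric part is the integral \eqref{C}, whose trace term vanishes in this gauge.

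\section{Special variations}

\subsection{A local source and the Uhlmann curvature}

Take the CFT vacuum, and let $A$ be the half space $x>0$, so that modular flow is a boost. Source a scalar primary of dimension $\Delta$ at $x=0$, $\tau=-1$, with coefficients such that $\xi_1=O\Psi$ and $\xi_2=i\xi_1$. The insertion is a quarter turn away from $A$, so
\be
\delta_1\rho=\rho^{1/4}O\rho^{3/4}+\text{h.c.},\qquad\delta_2\rho=i\rho^{1/4}O\rho^{3/4}+\text{h.c.}
\ee
The sums in \eqref{Qmatrix} become integrals over the modular frequency $\omega=\log(p_j/p_i)$. Their weight $\mu$ is fixed by conformal symmetry:
\be
G(s)=\tr\left(\rho^{\frac12+is}O\rho^{\frac12-is}O\right)=\int d\omega\,\mu(\omega)e^{i\omega s}\propto(2\cosh\pi s)^{-2\Delta}.
\ee
Thus $\mu\propto|\Gamma(\Delta+i\omega/2\pi)|^2$, where $\Gamma$ here is Euler's function. At any $N$ we obtain
\be
Q_\theta(\delta_1,\delta_2)=\int d\omega\,\mu\,\frac{\sinh(\omega/2)}{\sinh(\omega/2-i\theta)},\qquad\mathcal U=\int d\omega\,\mu\tanh^2\frac\omega2 .
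\ee

In the bulk, the reflection $x\to-x$ fixes the sources and exchanges $a$ with $\bar a$. Hence $\Omega_a=\Omega/2=\|\xi_1\|^2=\int d\omega\,\mu$. Also $C(\sigma_1,\sigma_2)=0$, because $\delta_2\phi$ is odd in $\tau$. The limit $\theta\to0$ agrees with \eqref{main}.

The Uhlmann curvature is strictly smaller for every $\Delta$. For $\Delta=2$ in $d=2$ or $3$, setting $v=\omega/2$ and integrating the numerator by parts gives
\be\label{ratio}
\frac{\mathcal U}{\Omega_a}=\frac{\int_0^\infty(1+3v^2/\pi^2)\,dv/\cosh v}{\int_0^\infty(v+v^3/\pi^2)\,dv/\sinh v}=\frac{7\pi/8}{3\pi^2/8}=\frac7{3\pi}.
\ee
This contradicts the identification in \cite{Kirklin}.

The mismatch is not a corner term. For tangent vectors $i[\sigma]$ with $\sigma$ supported strictly inside $a$, we have $E\xi=-\Gamma[\sigma]$, and so $\mathcal U=2\im\langle[\sigma_1]|(-\Gamma^2)[\sigma_2]\rangle$. The operator $-\Gamma^2$ acts as $\tanh^2(\omega/2)$ \cite{RvD}, whereas $\Omega_a$ has the identity in its place.

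\subsection{The corner term}

The same example tests the coefficient of $C$. From \eqref{Qmatrix},
\be
Q_\theta(\delta_1,\delta_1)=\int d\omega\,\mu\,\frac{2\cosh^2(\omega/4)}{i\sinh(\omega/2-i\theta)}\ \longrightarrow\ 4\pi\mu(0)=2\int ds\,G(s).
\ee
In AdS$_3$, with $O$ the boundary value of a canonically normalized field, $G(s)=(2\cosh\pi s)^{-2\Delta}/2\pi$. The source and its mirror image produce $\delta_1\phi=(2\cosh l)^{-\Delta}/\pi$ at proper length $l$ along $\gamma$. Both sides of \eqref{main} then equal $\pi^{-2}\int dl\,(2\cosh l)^{-2\Delta}$.

For a stationary horizon, the relation between zero frequency spectral weight and fields on the horizon is the membrane paradigm \cite{IL}. Indeed, a shear $\delta q_{12}$ enters \eqref{C} with the shear viscosity $1/16\pi G_N$ as its coefficient. The symmetric part of \eqref{main} extends this relation to extremal surfaces with no Killing vector. For scalars it is closely related to the modular zero mode formula of \cite{FLew}.

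\subsection{Changing the area}

The restriction on the area cannot be dropped. Suppose, as in \cite{Harlow}, that the area operator $\hat{\mathcal A}$ is central, so that $\alpha=(\hat{\mathcal A}-\langle\hat{\mathcal A}\rangle)\Psi$ lies in $H\cap H'$. Then $\langle\alpha|\eta\rangle$ and $\langle\alpha|\eta'\rangle$ are real, and \eqref{dec} gives $\delta\mathcal A=2\sin\theta\,\langle\alpha|\eta\rangle$. By \eqref{props},
\be
Q_\theta(\delta,\delta)\ge\frac{(\delta\mathcal A)^2}{2\sin\theta\,\operatorname{Var}\hat{\mathcal A}} .
\ee
So $Q_\theta$ diverges as $\theta\to0$ when the area changes. For the same perturbations, $\Omega_a$ is not invariant under a constant boost at $\gamma$.

\section{Conclusions}

We have obtained the symplectic form of an entanglement wedge from the reduced state of its boundary region. The K\"ahler form and metric of \cite{BLS} combine into one family $Q_\theta$, whose parameter is a monodromy around $\gamma$ in the bulk. The Bures metric and the Uhlmann curvature sit at the antiperiodic point. The wedge symplectic form appears as the monodromy is removed, together with a positive corner term and a definite gauge at the corner.

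Our derivation takes $N\to\infty$ before $\theta\to0$, and we have not shown that these limits commute. For gravitons, we proved \eqref{main} only for compact $\gamma$, which covers the components of a multiboundary wormhole. Surfaces that reach the boundary would need versions of our two elliptic arguments that are uniform at infinity. It would also be interesting to extract the finite part of $Q_\theta$ when the area varies, and to find the higher derivative corrections to \eqref{C} and \eqref{gauge}.

\end{document}
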